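\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\rk}{\mathrm{R}}
\newcommand{\ark}{\widetilde{\mathrm{R}}}
\newcommand{\aF}{\widetilde{F}}
\DeclareMathOperator{\linspan}{span}

\title{A short proof that asymptotic tensor rank\\ is characterized by polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Asymptotic tensor rank is the exponential growth rate of tensor rank under Kronecker powers. Christandl, Hoeberechts, Nieuwboer, Vrana and Zuiddam proved that its sublevel sets are Zariski-closed over every field. They write a power of one tensor as a short linear combination of powers of others, and then carry out an asymptotic analysis of large powers of that combination.

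We give a simpler proof, in which this analysis is replaced by two rewriting rules for products of tensors. Neither rule decreases a suitably normalized rank, and together they reduce every product to one of finitely many. The normalized rank is therefore bounded, and the theorem follows. The proof is self-contained and has the full generality of the original. In particular, it covers every point in Strassen's asymptotic spectrum.
\end{abstract}

\section{Introduction}

The asymptotic rank $\ark(T)=\lim_{N\to\infty}\rk(T^{\boxtimes N})^{1/N}$ of a tensor $T$ governs the cost of recursive bilinear algorithms. For the $2\times2$ matrix multiplication tensor it equals $2^\omega$, where $\omega$ is the matrix multiplication exponent \cite{Str88,WZ}. Its definition involves all powers of $T$, so it is surprising that the condition $\ark(T)\le r$ can be tested by finitely many polynomials in the entries of $T$. This is the main theorem of Christandl, Hoeberechts, Nieuwboer, Vrana and Zuiddam \cite{CHNVZ}.

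In this paper we give a short proof of their theorem. We begin with the earlier work, in order to make clear which part of the argument we inherit and which part we replace.

\subsubsection*{Structure of asymptotic ranks}

Blatter, Draisma and Rupniewski \cite{BDR} showed that asymptotic rank takes countably many values over the complex numbers. Bri\"et, Christandl, Leigh, Shpilka and Zuiddam \cite{BCLSZ} showed that its values over a finite field form a discrete set. The polynomial characterization of \cite{CHNVZ} implies that the values are well-ordered over every field.

The closest precursor of that characterization is due to Kaski and Micha{\l}ek \cite{KM}. They exploited the fact that the $n$th Kronecker powers in a fixed format span a space of dimension polynomial in $n$. From this they bounded asymptotic rank on a linear space of tensors, given a bound on a subset that satisfies no equation of low degree. Lee \cite{Lee} has since applied their bound numerically.

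\subsubsection*{The original proof}

Let $T$ lie in the Zariski closure of a set $A$ on which $\ark\le r$. The proof in \cite{CHNVZ} that $\ark(T)\le r$ has two parts. The first is linear algebra: for each $n$ there is a relation
\begin{equation}\label{eq:intro}
T^{\boxtimes n}=\sum_{i=1}^{p(n)}\alpha_iS_i^{\boxtimes n},\qquad S_i\in A,
\end{equation}
with $p(n)$ polynomially bounded. Taking ranks in \eqref{eq:intro} does not finish the proof, because the $S_i$ depend on $n$ and their $n$th powers might still have rank far above $r^n$.

The second and longer part, called double blocking, overcomes this. It raises \eqref{eq:intro} to an $m$th power, expands the result, and collects equal factors in each term. It then separates large from small multiplicities at a threshold depending on $\varepsilon$ and $n$, estimates the two kinds of factors separately, and takes limits in $m$, $\varepsilon$ and $n$. One could instead apply subadditivity of $\ark$ to \eqref{eq:intro}, but this moves the work into that inequality, which one proves by a similar expansion or by Strassen's duality theorem \cite{Str88}.

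\subsubsection*{New results}

Our contribution is a replacement for the second part.
\begin{itemize}
\item We use \eqref{eq:intro} for one fixed $n$, as a rule for rewriting products. No power of a sum is expanded and no error term is estimated. The only constant that appears is a maximum over a finite set, and its value is irrelevant.
\item The argument needs no property of asymptotic rank beyond its definition. It applies unchanged to all admissible functionals in the sense of \cite{CHNVZ}.
\end{itemize}
The relation \eqref{eq:intro} and the bound on its length are ideas of \cite{KM,CHNVZ}; we include their short proof. Our rewriting argument is modeled on the classical proof that finitely many integral elements generate a finite module \cite[Chapter~5]{AM}.

\subsection{Polynomial characterization}

The theorem we prove is the following.

\begin{theorem}[{\cite[Theorem~1.2]{CHNVZ}}]\label{th:main}
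Let $\FF$ be a field, let $V=\FF^{d_1}\otimes\cdots\otimes\FF^{d_k}$, and let $r\in\RR$. Then $\{T\in V:\ark(T)\le r\}$ is Zariski-closed in $V$.
\end{theorem}

Here is the idea. Fix $r<s<t$, and consider arbitrary products of $T$ and the $S_i$. Normalize the rank of such a product by dividing by $t$ for each factor $T$ and by $s$ for each other factor. For suitable $n$ and $m$, we can exchange $n$ copies of $T$ for $n$ copies of some $S_i$, and we can delete $m$ copies of any $S_i$, without decreasing the normalized rank. Only finitely many products admit neither move. Hence the normalized rank is bounded, and in particular $\rk(T^{\boxtimes N})=O(t^N)$.

Section~\ref{sec:closed} gives this proof for the general form of the theorem. It also recalls how computability from above and discreteness from above follow.

\subsection{Tensor preliminaries}\label{sec:prelim}

\paragraph{Rank, Kronecker product and restriction.}
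A $k$-tensor is an element of $\FF^{d_1}\otimes\cdots\otimes\FF^{d_k}$. Its rank $\rk(T)$ is the least number of tensors $v_1\otimes\cdots\otimes v_k$ that sum to $T$. The Kronecker product $S\boxtimes T$ is $S\otimes T$, viewed as a $k$-tensor by merging the two $i$th legs for every $i$. We call $S$ a restriction of $T$ if it is obtained from $T$ by applying a linear map to each leg. Tensors that are restrictions of each other are called equivalent, and they have the same rank and asymptotic rank.

\paragraph{Flattenings.}
The $i$th flattening rank of $T$ is its rank as a matrix with rows indexed by the $i$th leg. It is multiplicative under $\boxtimes$ and at most $\rk(T)$, hence at most $\ark(T)$. The tensor $T$ lies in the tensor product of the column spaces of these $k$ matrices. So if all flattening ranks are at most $d$, Gaussian elimination produces an equivalent tensor in $(\FF^d)^{\otimes k}$. We use flattenings only in Section~\ref{sec:consequences}.

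\section{Zariski-closed sublevel sets by rewriting}\label{sec:closed}

In this section $\FF$ is any field, and $V$ is a vector space over $\FF$ of finite dimension $D$. We first list the properties of rank that we use, then prove the theorem, and then derive its consequences.

\subsection{Admissible functionals}

\begin{definition}[{\cite[Definition~2.1]{CHNVZ}}]\label{def:admissible}
An \emph{admissible functional} assigns a real number $F(X)\ge0$ to every $X\in V^{\otimes n}$, for all $n\ge1$, in such a way that
\begin{enumerate}[(i)]
\item $F(X+Y)\le F(X)+F(Y)$ whenever $X$ and $Y$ lie in the same tensor power,
\item $F(X\otimes Y)\le F(X)F(Y)$,
\item $F(X_1\otimes\cdots\otimes X_\ell)$ does not depend on the order of the factors $X_j$,
\item $F(\alpha X)=F(X)$ for all nonzero $\alpha\in\FF$.
\end{enumerate}
Its \emph{regularization} at $T\in V$ is $\aF(T)=\lim_{N\to\infty}F(T^{\otimes N})^{1/N}$, which exists by (ii) and Fekete's lemma. For nonempty $A\subseteq V$ we put $\aF[A]=\sup_{S\in A}\aF(S)$.
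\end{definition}

The definition in \cite{CHNVZ} also asks that $F$ be bounded on $V$. This follows from (i) and (iv) by expanding in a basis, and so $\aF[A]$ is finite. The axioms allow $F(0)>0$, but applying them to $0=S^{\otimes N}-S^{\otimes N}$ shows that $\aF(0)\le\aF(S)$ for every $S\in V$. We give the empty tensor product the value $F=1$, which is consistent with (ii).

When $V$ is a space of $k$-tensors, we regard elements of $V^{\otimes n}$ as $k$-tensors through the Kronecker product. Tensor rank is then admissible, and its regularization is $\ark$. Every point $F$ in Strassen's asymptotic spectrum is admissible too, with $\aF=F$. Indeed, such an $F$ is by definition additive under direct sum, multiplicative under $\boxtimes$ and monotone under restriction, and $X+Y$ is a restriction of $X\oplus Y$. In both examples (iii) and (iv) hold because the tensors being compared are equivalent.

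\subsection{Zariski-closed sublevel sets}

We write $\overline A$ for the Zariski closure of $A\subseteq V$, the common zero set of all polynomials over $\FF$ that vanish on $A$.

\begin{theorem}[{\cite[Theorem~2.2]{CHNVZ}}]\label{th:general}
If $F$ is admissible and $A\subseteq V$ is nonempty, then $\aF[\overline A]=\aF[A]$.
\end{theorem}

\begin{proof}
Take a nonzero $T\in\overline A$ and real numbers $t>s>\aF[A]$. It suffices to show that $\aF(T)\le t$. Fix $n\ge1$ with $(n+1)^D\le(t/s)^n$.

\emph{A linear relation.} Let $L=\linspan\{S^{\otimes n}:S\in A\}$. In a basis of $V$, each coordinate of $X^{\otimes n}$ is one of at most $(n+1)^D$ monomials in the coordinates of $X$. Coordinates with the same monomial agree on $L$, so $\dim L\le(n+1)^D$. The linear equations of $L$ make $X^{\otimes n}\in L$ a system of polynomial equations in $X$. These hold on $A$, and hence at $T$. Thus
\begin{equation}\label{eq:relation}
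T^{\otimes n}=\sum_{i=1}^p\alpha_iS_i^{\otimes n}
\qquad\text{with } S_i\in A,\quad \alpha_i\ne0,\quad 1\le p\le(t/s)^n.
\end{equation}
Since $\aF(S_i)<s$, we can fix $m\ge n$ such that $F(S_i^{\otimes m})\le s^m$ for $i=1,\dots,p$.

\emph{Two rewriting rules.} Treat $T,S_1,\dots,S_p$ as distinct letters, and evaluate $F$ on a word by reading it as a tensor product. If a word $W$ has $a$ letters $T$ and $b$ other letters, put $q(W)=F(W)/(t^as^b)$. By (iii), the order of the letters does not matter. For every word $U$,
\begin{align*}
q(T^nU)&\le(s/t)^n\sum_{i=1}^p q(S_i^nU)\le\max_i q(S_i^nU)
&&\text{by \eqref{eq:relation}, (i) and (iv),}\\
q(S_i^mU)&\le q(U)
&&\text{by (ii) and the choice of $m$.}
\end{align*}
So whenever a letter occurs at least $m$ times, we can either replace $T^n$ by some $S_i^n$ or delete some $S_i^m$, without decreasing $q$. Each move lowers $2a+b$, so we eventually reach a word in which every letter occurs fewer than $m$ times. There are finitely many such words. If $C$ is the largest value of $q$ among them, then $q(W)\le C$ for all words $W$. Taking $W=T^N$ gives $F(T^{\otimes N})\le Ct^N$ for all $N$, and therefore $\aF(T)\le t$.
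\end{proof}

\begin{corollary}\label{cor:closed}
For every admissible $F$ and every $r\in\RR$, the set $A=\{T\in V:\aF(T)\le r\}$ is Zariski-closed.
\end{corollary}

\begin{proof}
The empty set is closed. If $A$ is nonempty, then $\aF[\overline A]=\aF[A]\le r$, so $\overline A\subseteq A$.
\end{proof}

Theorem~\ref{th:main} is the case in which $F$ is tensor rank.

\subsection{Computability and discreteness from above}\label{sec:consequences}

For completeness we include the two principal consequences of Theorem~\ref{th:main}. Both the statements and the deductions are from \cite[Theorems~1.1 and~1.3]{CHNVZ}. The order $k$ is fixed.

\begin{corollary}
Let $\FF$ be a computable field and let $r\in\RR$. Then the property $\ark(T)\le r$ is decidable for $k$-tensors $T$ over $\FF$ of arbitrary format.
\end{corollary}

\begin{proof}
Fix a positive integer $d\ge r$. By Theorem~\ref{th:main} and Hilbert's basis theorem, finitely many polynomials define the condition $\ark\le r$ on $(\FF^d)^{\otimes k}$. We build them into the algorithm. If a flattening rank of the input exceeds $d$, reject. Otherwise compute an equivalent tensor in $(\FF^d)^{\otimes k}$, and accept exactly when it is a zero of all the stored polynomials.
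\end{proof}

\begin{corollary}
Over any field, the asymptotic ranks of $k$-tensors of all formats form a well-ordered subset of $\RR$.
\end{corollary}

\begin{proof}
Suppose that $r_1>r_2>\cdots$ are asymptotic ranks, and fix a positive integer $d\ge r_1$. By Section~\ref{sec:prelim}, every $r_j$ is attained in $(\FF^d)^{\otimes k}$. The sets $\{\ark\le r_j\}$ in this space then form an infinite strictly descending chain of Zariski-closed sets, which contradicts Hilbert's basis theorem.
\end{proof}

\section{Discussion and open problems}

We end with one comment on each half of the proof.

\begin{itemize}
\item \textbf{Degrees of equations.}
The assumption $T\in\overline A$ is used only for homogeneous polynomials of degree $n$. Consequently, if
\[
\aF(T)>(n+1)^{D/n}\,\aF[A],
\]
then some homogeneous polynomial of degree $n$ vanishes on $A$ but not at $T$. Otherwise we could run the proof with $t=(n+1)^{D/n}s$ and with $s>\aF[A]$ so close to $\aF[A]$ that $t<\aF(T)$. This is a bound of the type found in \cite{KM}, and it is also implicit in \cite{CHNVZ}. The degree it gives grows as $\aF(T)$ approaches $\aF[A]$. Our argument does not give an explicit degree that suffices to define a sublevel set exactly.

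\item \textbf{Reordering is necessary.}
The rewriting rules rely on bringing equal letters together, and Theorem~\ref{th:general} is false without axiom (iii). To see this, let $V=\QQ^2$, let $S_i=(1,i)$ for $i\ge1$, and let $T=(1,0)$, which lies in the Zariski closure of the $S_i$. Consider tensor products of pieces, where a piece is either a single vector, of cost $2$, or a block $S_i^{\otimes 2^i}$, of cost $1$. The cost of a product is the product of the costs of its pieces. Let $F(X)$ be the least total cost of a list of such products whose span contains $X$. Then $F$ satisfies (i), (ii) and (iv), and $\aF(S_i)\le1$ for all $i$.

Now take the linear form on $V^{\otimes N}$ that applies $(x,y)\mapsto y-ix$ at position $j$, where $i$ is such that $j$ is an odd multiple of $2^{i-1}$. Any $2^i$ consecutive positions include an odd multiple of $2^{i-1}$, so this form vanishes on every product that contains a block. It does not vanish on $T^{\otimes N}$. Every list whose span contains $T^{\otimes N}$ therefore includes a product of cost $2^N$, and $\aF(T)\ge2$.
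\end{itemize}

\end{document}
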